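\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\title{Exact information dimension of quantum wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the information dimension of wave packets at long times in the Ruijsenaars-Schneider map with random phases, for every coupling $0<\gamma<1$ and without perturbation theory. We prove that it equals $\min(1,2D)$, where $D=\gamma(2-\gamma)$ is the information dimension of eigenvectors. Wave packets thus undergo a transition at $\gamma_c=1-1/\sqrt2$, where $D$ is smooth. We also obtain their entropy for boxes of any size $N^b$, $0\le b<1$, with $N$ the system size. Below $\gamma_c$, counting small boxes returns $D$, whereas scaling with $N$ returns $2D$.
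\end{abstract}
\maketitle

\section{Introduction}

Wave functions with multifractal intensities occur at Anderson transitions \cite{EM}, in random matrices with slowly decaying entries \cite{PRBM} and in quantized pseudointegrable maps \cite{MGG}. Most of the theory concerns stationary states, while an experiment usually prepares a localized wave packet (WP) and lets it spread. One therefore needs to know how the exponents of eigenvectors determine those of WP.

Scaling theory describes the averaged WP, whose return probability and central peak are governed by the correlation dimension $D_2$ \cite{CD,KKKG,HK,ACD}. The coherent forward scattering peak gives access to $D_2$ and to the information dimension $D_1$ of eigenvectors \cite{CFS}, and spectral dimensions control the entropy of the time-averaged density matrix \cite{Guarneri}. The exponents of individual WP have mainly been studied numerically \cite{EK,PM}. The closest work is that of Garc\'{\i}a-Mata, Martin, Giraud and Georgeot \cite{source} on the Ruijsenaars-Schneider map. They observed that the exponents of WP approach a limit at long times, which is close to the eigenvector value at small coupling and larger at intermediate coupling. They gave no formula for this limit, and we know of none in later work. Here we derive it rigorously for the information dimension. The main step is a bound on the overlap of two eigenvectors, which combines a Jacobian argument of Klopp \cite{Klopp} with an inverse theorem of Shmerkin \cite{Shmerkin}. As an ingredient we need the eigenvector dimension predicted by Bogomolny and Giraud \cite{BG}, in a form that is uniform over scales, and we include a derivation of it.

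\section{The model}

The evolution operator acts on momentum states, or sites, $j=0,\dots,N-1$. It reads \cite{BGS,source}
\begin{equation}
U=e^{i\Phi}C_N,\qquad
(C_N)_{jk}=\frac1N\,\frac{1-e^{2\pi i\gamma}}{1-e^{2\pi i(j-k+\gamma)/N}}
=\frac1N\sum_{l=0}^{N-1}e^{2\pi il(j-k+\gamma)/N},
\end{equation}
where $\Phi$ is diagonal with independent uniform phases $\Phi_j$. We fix $0<\gamma<1$ and set $D=\gamma(2-\gamma)$. Brackets denote ensemble averages, and $c$ denotes positive constants depending only on $\gamma$. The scales $N,n,\ell,T$ are powers of two. We cut the sites into consecutive boxes of size $\ell$ and call $B_\ell(j)$ the one containing $j$. Similarly, $\J_\ell$ is the partition of the circle into $\ell$ equal arcs.

Let $U\psi_\alpha=e^{i\lambda_\alpha}\psi_\alpha$, $w_\alpha(j)=|\psi_\alpha(j)|^2$ and $w_\alpha(B)=\sum_{j\in B}w_\alpha(j)$. With $Z=\mathrm{diag}(e^{2\pi ij/N})$ and $v$ the normalized constant vector, one has
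\begin{equation}\label{rank}
ZC_NZ^{-1}=e^{-2\pi i\gamma/N}C_N\left[1+(e^{2\pi i\gamma}-1)vv^\dagger\right].
\end{equation}
A perturbation of rank one thus shifts the spectrum of $U$ by $2\pi\gamma/N$. Since it changes the number of levels in any arc by at most one, any two half-open arcs of length $2\pi\gamma/N$ contain the same number of levels up to one. The mean of this number over the circle is $\gamma<1$. We recover the known fact \cite{BGS} that levels are at least $2\pi\gamma/N$ apart.

The WP starts from a uniformly chosen site $j_0$. As in \cite{source}, its $t=\infty$ limit is defined by replacing the dynamical phases by independent uniform phases $\varphi_\alpha$. Its weight in a box, and the average of this weight over the $\varphi_\alpha$, are
\begin{equation}\label{defK}
p(B)=\sum_{j\in B}\Big|\sum_\alpha e^{i\varphi_\alpha}\psi_\alpha^*(j_0)\psi_\alpha(j)\Big|^2,\qquad
K(j_0,B)=\sum_\alpha w_\alpha(j_0)w_\alpha(B).
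\end{equation}
Draw a box $B$ of size $\ell=N^{b+o(1)}$, $0\le b<1$, with probability $p(B)$. We shall prove that, as $N\to\infty$,
\begin{equation}\label{main}
-\frac{\ln p(B)}{\ln N}\longrightarrow\sigma(b)=\min\{1-b,\ D(2-b)\}
\end{equation}
in probability and in mean. The mean of $-\ln p(B)$ is the box entropy $S(\ell)=\av{-\sum_Bp(B)\ln p(B)}$.

\section{Reduction to finite clusters}

We first show that for times $t\ll n$ the system can be replaced by independent clusters of $n$ sites. On the sites $0,\dots,n-1$ consider the rational Ruijsenaars Lax matrix \cite{Ruij}
\begin{equation}
O_{jk}=\frac{\gamma\,a_j^+a_k^-}{j-k+\gamma},\qquad
(a_j^\pm)^2=\prod_{k\ne j}\Big(1\pm\frac{\gamma}{j-k}\Big)
=\frac{\sin\pi\gamma}{\pi\gamma}\,\frac{\Gamma(j+1\pm\gamma)\Gamma(n-j\mp\gamma)}{\Gamma(j+1)\Gamma(n-j)} .
\end{equation}
Partial fractions give $1-\prod_k[1-\gamma/(x-k)]=\sum_k\gamma(a_k^-)^2/(x-k)$. This identity and its derivative at $x=j+\gamma$ show that $O$ is orthogonal and that $Oa^-=a^+$. The limit $x\to\infty$ gives $\|a^-\|^2=n$. With $P=\mathrm{diag}(j)$, the cluster map $V=e^{i\pi\gamma}e^{i\Phi}O$ therefore obeys
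\begin{equation}\label{comm}
V^\dagger PV-P=\gamma\left(\ket{a^-}\langle a^-|-1\right).
\end{equation}
In an eigenbasis of $V$, the diagonal elements of \eqref{comm} show that every normalized eigenvector has
\begin{equation}\label{unit}
|\langle a^-|\psi\rangle|=1 .
\end{equation}
The off-diagonal elements, with $\|P\|\le n$, then show that levels are at least $\gamma/n$ apart.

For $1/n\le\eta<1/4$, let $0\le h\le1$ be a smooth function of $j/n$ which vanishes within $\eta$ of the ends and equals $1$ beyond $2\eta$. We view functions of $j$ as diagonal matrices. We write $\simeq$ for equality up to $c\eta^{-c}$ in trace norm $\|\cdot\|_1$. By \eqref{rank} and \eqref{comm}, the commutators of $e^{2\pi ilP/n}$ with $C_n$ and with $O$ have trace norm at most $c|l|$. Let $g$ be a function of $j/n$ supported where $h$ is, and bounded by $c\eta^{-c}$ together with three derivatives. Expanding it in Fourier series gives $gC_n\simeq C_ng$ and $gO\simeq Og$. By Stirling's formula this applies to $g=ha^\pm$, and $a^+_ja^-_j=\frac{\sin\pi\gamma}{\pi\gamma}+\mathcal O(1/(\eta n))$ on the support of $h$.

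Under translations by $n$ sites, $C_N$ splits into $N/n$ Bloch blocks $C_\phi=e^{i\phi\gamma}e^{i\phi P}C_ne^{-i\phi P}$ with $0\le\phi<2\pi/n$. Since $ge^{i\phi P}$ is again a function of the above type and $e^{i\phi\gamma}=1+\mathcal O(1/n)$, we have $gC_\phi\simeq C_ng$. The average $\bar C$ of $C_\phi$ over the whole interval of $\phi$ has entries $e^{i\pi\gamma}\sin\pi\gamma/[\pi(j-k+\gamma)]$. Hence
\[
e^{i\pi\gamma}Oh^2\simeq e^{i\pi\gamma}hOh=\frac{\pi\gamma}{\sin\pi\gamma}\,ha^+\bar Ca^-h\simeq C_nh^2\simeq h^2C_\phi .
\]
Let $V_n$ be the direct sum of the cluster maps on all boxes of size $n$, with the same phases as $U$, and extend $h$ periodically. Summing over Bloch blocks and telescoping gives $\|h^2U^t-V_n^th^2\|_1\le c\eta^{-c}tN/n$. The squared Hilbert-Schmidt norm $\|\cdot\|_2^2$ of this operator is at most twice its trace norm, and $\|1-h^2\|_2^2\le c\eta N$. Taking for $\eta$ a small power of $t/n$, we obtain an exponent $\kappa>0$ such that
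\begin{equation}\label{local}
\|U^t-V_n^t\|_2^2\le cN(t/n)^{2\kappa}
\end{equation}
for all phases and all $t\ge0$. The bound is trivial when $t/n$ is not small.

We now pass to the energy domain. For $r=1-1/T$ define
\[
R_j(E,T)=\frac{\sqrt{1-r^2}}{1-re^{-iE}U}\ket{j},\qquad
\rho_j=\|R_j\|^2=\sum_\alpha w_\alpha(j)\,\mathcal P_r(E-\lambda_\alpha),\qquad m_j=\frac{\rho_j}{T},
\]
where $\mathcal P_r(x)=(1-r^2)/|1-re^{ix}|^2$ is the Poisson kernel. Thus $m_j(E,T)$ measures the spectral weight of site $j$ within $1/T$ of $E$. A superscript $(n)$ will mean that $U$ is replaced by $V_n$. When $R_j$ is expanded in powers of $U$, a common shift of all phases shows that different powers are orthogonal on average. Equation \eqref{local}, followed by the Cauchy-Schwarz inequality, then gives
\begin{equation}\label{localE}
\frac1N\sum_j\av{\|R_j-R_j^{(n)}\|^2}\le c(T/n)^{2\kappa},\qquad
\frac1N\sum_j\av{|\rho_j-\rho_j^{(n)}|}\le c(T/n)^{\kappa}.
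\end{equation}

\section{Analytical calculation of eigenvector weights}

Let $\Q$ be the probability obtained by drawing the phases, a uniform site $j$, and then $\alpha$ with probability $w_\alpha(j)$. In this section we find the size of $m_j(\lambda_\alpha,T)$ and $w_\alpha(B_\ell(j))$ under $\Q$. As long as no box is involved, translation invariance allows us to take $j=0$.

We recall some facts on perturbations of rank one \cite{Simon}. The generating function of first returns to site $0$ is $e^{i\Phi_0}f(z)$, where $f$ is a finite Blaschke product which vanishes at $z=0$ and does not depend on $\Phi_0$. One has
\begin{equation}\label{schur}
\rho_0(E,T)=\frac{1-|f|^2}{|1-e^{i\Phi_0}f|^2},\qquad f=f(re^{-iE}).
\end{equation}
The levels solve $e^{i\Phi_0}f(e^{-i\lambda})=1$, and $w(0)=\partial\lambda/\partial\Phi_0=1/|f'(e^{-i\lambda})|$. Changing variable from $\Phi_0$ to $\lambda$ shows that under $\Q$ the phases $\Phi_k-\lambda_\alpha$, $k\ne0$, are independent and uniform. We may therefore set $\lambda_\alpha=0$ and regard
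\[
X_T=\ln\left[T\left(1-|f(1-1/T)|\right)\right],\qquad Y=\ln|f'(1)|=-\ln w_\alpha(0)
\]
as functions of independent phases. By the Schwarz-Pick lemma $|X_{2T}-X_T|\le c$, and $X_1=0$.

By the Harnack and Schwarz-Pick inequalities, $\rho_j$ and $1-|f|$ vary by bounded factors when $E$ moves by $\mathcal O(1/T)$. Moreover, since $\mathcal P_r(x)\ge T/c$ for $|x|\le2\pi/T$, any set of energies $\mathcal E$ depending on the phases and on $j$ satisfies
\begin{equation}\label{transfer}
\Q\left([\lambda_\alpha-1/T,\lambda_\alpha+1/T]\subset\mathcal E\right)\le c\av{\int_{\mathcal E}\rho_j(E,T)\,dE}.
\end{equation}
As a function of $\Phi_0$, \eqref{schur} is a Poisson kernel. It obeys $\rho_0(1-|f|)\le2$, and its mass on the set where $\rho_0(1-|f|)\le\eta$ is at most $c\sqrt\eta$. By \eqref{transfer}, the latter inequality holds at $E=\lambda_\alpha$ with probability at most $c\sqrt\eta$. At $T=N$ we also have $\rho_0(\lambda_\alpha,N)\ge Nw_\alpha(0)$, and
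\[
\Q\left(Nw_\alpha(0)\le\eta\rho_0(\lambda_\alpha,N)\right)\le\frac\eta N\Big\langle\sum_\alpha\rho_0(\lambda_\alpha,N)\Big\rangle\le c\eta
\]
by the minimal level spacing. Consequently
\begin{equation}\label{XY}
\av{|\ln m_0(\lambda_\alpha,T)+X_T|}_\Q\le c,\qquad \av{|Y-X_N|}\le c .
\end{equation}
The same argument applies to any site of a cluster, with $n$ in place of $N$.

Next we compare $U$ with a cluster. Sum the second bound in \eqref{localE} over $T=1,2,4,\dots,n$. For some site in the middle half of a box this sum is at most $c$, and we translate that site to $0$. This defines for each $n$ a cluster around $0$. The $L^1$ distance between two Poisson kernels is at least $\min(1,d)/c$, where $d$ is the hyperbolic distance between their poles. Hence $\sum_T\av{\min(1,d_T)}\le c$, with $d_T$ the distance between $f(1-1/T)$ and $f^{(n)}(1-1/T)$. The increments of $X$ and $X^{(n)}$ from $T$ to $2T$ differ by at most $c\min(1,d_T+d_{2T})$. Adding them and using \eqref{XY} for the cluster, we get
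\begin{equation}\label{XYn}
\av{|X_n-Y^{(n)}|}\le c .
\end{equation}

Averages of $Y^{(n)}$ can be computed exactly. In terms of $y_k=a_k^-\psi(k)$, the eigenvector equations for $k\neq0$ read $y_k=\zeta_k\sum_lW_{kl}y_l$, with $W_{kl}=\gamma/(k-l+\gamma)$ and $\zeta_k=e^{i\pi\gamma+i\Phi_k}a_k^+a_k^-$. Let $\Delta_{kl}=1-\gamma^2/(k-l)^2$, so that $|\zeta_k|^2=\prod_{l\ne k}\Delta_{kl}$. The Cauchy determinant formula gives
\[
\tau(\zeta)=\det(\delta_{kl}-\zeta_kW_{kl})_{k,l\ne0}
=\sum_{I\not\ni0}\ \prod_{k\in I}(-\zeta_k)\prod_{k,l\in I,\ k<l}\Delta_{kl}^{-1},
\]
where $I$ runs over sets of sites of the cluster. Since $W_{kl}-W_{k0}=W_{kl}\,l/(k+\gamma)$, Cramer's rule yields $\sum_ly_l/y_0=\tau(u\zeta)/\tau(\zeta)$, with $u_k=k/(k+\gamma)$. By \eqref{unit},
\begin{equation}\label{Ytau}
Y^{(n)}=2\ln a_0^-+2\ln|\tau(u\zeta)|-2\ln|\tau(\zeta)| .
\end{equation}

Each determinant is of the form $\tau_0+\tau_1\zeta_k$. By Jensen's formula, averaging its logarithm over $\Phi_k$ keeps only the term of larger modulus. For $\tau(\zeta)$ this is $\tau_0$, because $\tau(\zeta)$ is a principal minor of $1-V$ and cannot vanish when all $|\zeta_k|$ are reduced.

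The other determinant $\tau(u\zeta)$ vanishes for no choice of phases. Indeed, a zero would give a nonzero solution of the equations for $k\ne0$ with $\sum_ly_l=0$. By unitarity it would be an eigenvector for some $\Phi_0$, contradicting \eqref{unit}. By continuity, the dominant term is thus the same for all phases and all $0<\gamma<1$. Taking all $\zeta_l$ negative and $\gamma\to0$ gives $|\tau_1\zeta_k/\tau_0|=1-\gamma/k+\mathcal O(\gamma^2)$. The dominant term is therefore $\tau_1\zeta_k$ for $k<0$ and $\tau_0$ for $k>0$. Switching off the other term continuously creates no zero, so this rule can be iterated. Averaging over all phases leaves the monomial $\prod_{k<0}\zeta_k$, and
\begin{equation}\label{meanY}
\av{Y^{(n)}}=2\ln a_0^-+2\sum_{k<0}\ln u_k+\sum_{k<0\le l}\ln\Delta_{kl}=(2\gamma-\gamma^2)\ln n+\mathcal O(1).
\end{equation}
The coefficient is $D=1-(1-\gamma)^2$, the value predicted in \cite{BG}.

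To control fluctuations, let $\av{\cdot}_s$ denote the average over the phases with $|k|>2^s$ only, and let $n\ge2^{s+4}$. By the same rule, $\av{Y^{(n)}}_s$ is a constant plus the last two terms of \eqref{Ytau} restricted to $|k|\le2^s$, with $u_k$ multiplied by $\prod_{l<-2^s}\Delta_{kl}^{-1}$. Changing $n$ changes the logarithm of the modulus of each of the $2^{s+1}$ arguments by $\mathcal O(2^{-s})$. Now $2\partial_x\ln|\tau_0+\tau_1e^{x+i\Phi}|$ equals one plus or minus a Poisson kernel, so its mean modulus is at most $2$. It follows that $\av{Y^{(n)}}_s-\av{Y^{(n)}}$ is independent of $n$, up to an error of bounded mean modulus.

Set $x_s=X_{2^s}-Ds\ln2$. This sequence has bounded increments, and \eqref{XYn} and \eqref{meanY} now give
\[
\av{|x_s-\av{x_s}_s|}\le c,\qquad \av{|\av{x_{s'}-x_s}_s|}\le c\quad(s'\ge s).
\]
Cut a range of $k$ values of $s$ into blocks of $q$ steps. Up to an error of bounded mean modulus, the increment over each block is a martingale difference bounded by $cq$. Hence $\av{|x_{s+k}-x_s|}\le c(\sqrt{kq}+k/q+q)$. Choosing $q\sim k^{1/3}$ and using \eqref{XY}, we obtain for all $1\le T\le T'\le N$
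\begin{equation}\label{uniform}
\av{\Big|\ln\frac{m_j(\lambda_\alpha,T)}{m_j(\lambda_\alpha,T')}-D\ln\frac{T'}{T}\Big|}_\Q\le c\Big(1+\ln\frac{T'}T\Big)^{2/3}.
\end{equation}
In particular $m_j(\lambda_\alpha,T)=T^{-D}N^{o(1)}$ and $w_\alpha(j)=N^{-D+o(1)}$ in probability.

We return to uniform $j$ and to the fixed boxes of $V_n$. Applying \eqref{transfer} and \eqref{localE} to the set where $\rho_j/\rho^{(n)}_j\notin[1/2,2]$ gives
\begin{equation}\label{compare}
\Q\left(m_j(\lambda_\alpha,T)/m_j^{(n)}(\lambda_\alpha,T)\notin[1/c,c]\right)\le c(T/n)^\kappa .
\end{equation}
From now on $x\lesssim y$ means $x\le N^{o(1)}y$. To estimate $w_\alpha(B)$ for $B=B_n(j)$, take $n/T$ of order $\ln N$. At the center of the arc of $\J_T$ containing $\lambda_\alpha$ one has $|\langle\psi_\alpha|R_j\rangle|^2\ge Tw_\alpha(j)/c$. Bessel's inequality in each of the $T$ arcs, together with \eqref{localE}, shows that $|\langle\psi_\alpha|R_j-R_j^{(n)}\rangle|\ge|\langle\psi_\alpha|R_j\rangle|/2$ has probability at most $c(T/n)^{2\kappa}$. Otherwise, since $R_j^{(n)}$ is supported in $B$, we get $w_\alpha(j)\le c\,w_\alpha(B)m_j^{(n)}(\lambda_\alpha,T)$. Thus $w_\alpha(B)\gtrsim(n/N)^D$ with probability tending to one.

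Conversely, the level spacing of a cluster implies $\sum_{k\in B}m_k^{(n)}\le cn/T$. The sites of $B$ with $m_k^{(n)}(\lambda_\alpha,T)\gtrsim T^{-D}$ and $w_\alpha(k)\lesssim N^{-D}$ therefore have total weight $\lesssim(n/N)^D$. The other sites have $\Q$ probability $o(1)$, so they carry more than half of $w_\alpha(B)$ with probability $o(1)$. Boxes smaller than $\ln N$ are covered by monotonicity. For any sequence $\ell\le N$ we conclude that, in probability,
\begin{equation}\label{boxes}
w_\alpha(B_\ell(j))=(\ell/N)^DN^{o(1)} .
\end{equation}

\section{Decorrelation of eigenvectors at two energies}

Equation \eqref{boxes} alone does not determine $K$, because many eigenvectors could share the same support. We now show that two eigenvectors have different profiles unless their energy difference lies in a small set.

Fix a small $\theta<(1-D)/4$ and set $D'=(1+D)/2$. We use the following case of Theorem 2.1 of \cite{Shmerkin}, for the $\ell^2$ norm and uniform measures.

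\emph{Given $\theta$ and $M_0$, there are $0<\delta<1$ and a power of two $M\ge M_0$ with the following property. Let $\ell$ be a large power of $M$, and let nonempty sets $G,\Omega\subset\mathbb Z/\ell\mathbb Z$ satisfy $\|1_G*1_\Omega\|_2\ge\ell^{-\delta}|\Omega|\,|G|^{1/2}$. Then, after a translation, there are a nonempty $G'\subset G$ and a set $\mathcal S$ of levels of the $M$-adic tree such that $|\Omega|\le\ell^\theta M^{|\mathcal S|}$, and every interval of level $s\in\mathcal S$ meeting $G'$ has at least $M^{1-\theta}$ children meeting $G'$.}

It does not matter here whether the convolution is cyclic or linear, since the two norms differ by at most a factor $\sqrt2$. We take $M_0$ large in terms of $\theta$ and $\gamma$, and let $\Lambda$ be the largest power of $M$ below $N^{\theta\delta/2}$. Our grid of scales is $\ell=1,\Lambda,\Lambda^2,\dots,L$, where $L$ is the largest power of $\Lambda$ with $\Lambda^3L\le N$. The number of grid scales stays bounded as $N\to\infty$.

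For a grid scale $\ell$, write $m=m_j^{(\Lambda\ell)}$. We call an arc of $\J_\ell$ \emph{thick} at $j$ if it contains an energy $E$, its witness, with two properties:
\begin{enumerate}
\item[(a)] $\xi^{-1}T^{-D}\le m(E,T)\le\xi T^{-D}$ for all grid scales $T\le\ell$;
\item[(b)] at most $\theta\log_MN$ steps $s<\log_M\ell$ are \emph{light}, meaning that $m(E,M^{s+1})<M^{-D'}m(E,M^s)$.
\end{enumerate}
Here $\xi=N^{o(1)}$ is chosen below. The set $G_j(\ell)\subset\mathbb Z/\ell\mathbb Z$ of thick arcs depends only on the phases in $B_{\Lambda\ell}(j)$.

We say that $\alpha$ is \emph{good} at $j$ if $\lambda_\alpha$ is a witness at every grid scale, and if $w_\alpha(B_\ell(j))$ is within a factor $\xi$ of $(\ell/N)^D$ for $\ell=1,\Lambda,\dots,\Lambda^2L$. By \eqref{uniform}--\eqref{boxes}, we can choose $\xi$ so that all these conditions except (b) hold with probability $1-o(1)$. For (b), \eqref{compare} lets us replace $m$ by $m_j$ at all $T\le\ell$, up to a constant factor and with probability $1-o(1)$. Even allowing for this factor, \eqref{uniform} shows that each step is light with probability at most $\theta^2$ when $M_0$ is large. One application of Markov's inequality then covers all grid scales, and $\Q(\text{not good})\le\theta+o(1)$.

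We say that $\alpha$ is \emph{regular} at $j$ if, in every box containing $j$, the sites where it is good carry at least $3/4$ of its weight. Regular implies good. Summing over the maximal boxes where the condition fails gives $\Q(\text{not regular})\le4\theta+o(1)$.

To count thick arcs, divide any arc $I$ of length $2\pi/T$ into arcs $J$ of length $2\pi/T'$. Harnack's inequality and the semigroup property of the Poisson kernel give, for all $E\in I$,
\begin{equation}\label{count}
\sum_{J\subset I}\max_Jm(\cdot,T')\le c\,T'\!\int_Im(E',T')\,dE'\le c\,m(E,T).
\end{equation}
By (a), for grid scales $T\le\ell$ an arc of $\J_T$ contains $\lesssim(\ell/T)^D$ arcs of $G_j(\ell)$. In particular $|G_j(\ell)|\lesssim\ell^D$.

For a box $B'$ of size $\Lambda\ell$ and $J,J'\in\J_\ell$, let $\nu_{B'}(J,J')$ be the number of sites of $B'$ where both arcs are thick. A common shift of the phases shows that its mean depends only on $d=J'-J$. We call $d$ \emph{resonant} if $\av{\nu_{B'}}\ge\Lambda^{-4}\ell^D$, and we denote by $\Omega_\ell$ the deterministic set of resonant differences. Two levels are resonant at scale $\ell$ if the difference of their arcs is in $\Omega_\ell$.

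Suppose that $|\Omega_\ell|>N^{3\theta}$. The mean of $|G_j\cap(G_j-d)|$ over $j\in B'$, $d\in\Omega_\ell$ and the phases is at least $\Lambda^{-5}\ell^D$. By the Cauchy-Schwarz inequality, some realization $G$ of $G_j(\ell)$ thus has $\|1_G*1_{\Omega_\ell}\|_2\ge\Lambda^{-6}|\Omega_\ell|\,|G|^{1/2}$. Since $\Lambda^6\le N^{3\theta\delta}\le\ell^\delta$, the theorem applies. Descend its tree by choosing at each level a uniformly random child meeting $G'$. By \eqref{count}, at most $cM^{D'}\le M^{1-\theta}/2$ children of an interval of level $s$ contain a witness for which step $s$ is not light. The witness of the final arc therefore has on average at least $|\mathcal S|/2$ light steps. Property (b) forces $M^{|\mathcal S|}\le N^{2\theta}$, whence $|\Omega_\ell|\le N^{3\theta}$, a contradiction. For large $N$ we thus have
\begin{equation}\label{fewres}
|\Omega_\ell|\le N^{3\theta}.
\end{equation}

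Consider now a nonresonant pair $J,J'$ and a box $B$ of size $\Lambda^2\ell$. Call a subbox $B'$ of size $\Lambda\ell$ \emph{rich} if $\nu_{B'}(J,J')\ge\Lambda^{-2}\ell^D$. The $\Lambda$ subboxes are independent, and each is rich with probability at most $\Lambda^{-2}$. The probability that at least $k_0$ are rich is at most $\Lambda^{-k_0}$. Take $k_0=\lceil10/(\theta\delta)\rceil$, and let $\mathcal A$ be the event that fewer than $k_0$ subboxes are rich for every grid scale, every $B$ and every nonresonant pair. There are at most $N^3$ choices at each scale, so $\mathcal A$ has probability $1-o(1)$.

Assume that $\mathcal A$ holds, that $\alpha$ and $\beta$ are nonresonant at scale $\ell$, and that each is regular at some site of $B$. Let $\hat w_\alpha=w_\alpha/w_\alpha(B)$, and suppose that $\sum_{j\in B}|\hat w_\alpha(j)-\hat w_\beta(j)|\le1/2$. The sites where $\beta$ is not good then have $\hat w_\alpha$ weight at most $1/2$. Hence those where both are good have weight at least $1/4$. Each of them is counted in some $\nu_{B'}$ and has $\hat w_\alpha(j)\lesssim\ell^{-D}$, so all subboxes that are not rich together contribute $\lesssim\Lambda^{-1}$. A subbox containing a good site has weight $\lesssim\Lambda^{-D}$, so the rich ones contribute $\lesssim k_0\Lambda^{-D}$. The total tends to zero, which is a contradiction. The two profiles thus differ by more than $1/2$, and the triangle inequality gives
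\begin{equation}\label{profiles}
w_\alpha(B)w_\beta(B)\le2\sum_{j,k\in B}|w_\alpha(j)w_\beta(k)-w_\alpha(k)w_\beta(j)| .
\end{equation}

As in Klopp's treatment of localized states \cite{Klopp}, we recognize on the right the Jacobian of $(\lambda_\alpha,\lambda_\beta)$ with respect to $(\Phi_j,\Phi_k)$. Fix all other phases. Requiring that $E$ and $E'$ be levels gives two equations of degree at most two in $(e^{i\Phi_j},e^{i\Phi_k})$. A solution with nonzero Jacobian is isolated, and by B\'ezout's theorem there are at most four isolated solutions. For any $F\ge0$ independent of $\Phi_j$ and $\Phi_k$, changing variables yields
\begin{equation}\label{jac}
\int d\Phi_jd\Phi_k\sum_{\alpha,\beta}F(\lambda_\alpha,\lambda_\beta)\,|w_\alpha(j)w_\beta(k)-w_\alpha(k)w_\beta(j)|\le4\int F(E,E')\,dE\,dE' .
\end{equation}

\section{Analytical calculation of the WP entropy}

We first prove \eqref{main} with $K$ in place of $p$. Drawing $B$ with probability $K(j_0,B)$ amounts to drawing $(j_0,\alpha,j)$ with weight $w_\alpha(j_0)w_\alpha(j)/N$ and taking $B=B_\ell(j)$. Both $(\alpha,j_0)$ and $(\alpha,j)$ are distributed according to $\Q$. Keeping the term $\alpha$ in \eqref{defK} and using \eqref{boxes} gives $K\gtrsim N^{-D(2-b)}$ in probability. As there are only $N/\ell$ boxes, the event $K\le\eta\ell/N$ has probability at most $\eta$. Hence $K\gtrsim N^{-\sigma(b)}$.

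For the converse, take boxes $B_0$ whose size $\ell_0$ belongs to the grid. Define $\tilde K(j_0,B_0)$ by keeping in \eqref{defK} only the $\alpha$ which are good at $j_0$ and regular at some site of $B_0$. Set $\tilde K=0$ if $\mathcal A$ fails or if $B_0\subset B_{\Lambda^2L}(j_0)$. The last event has probability $o(1)$ by \eqref{boxes}, so
\begin{equation}\label{mass}
\frac1N\sum_{j_0,B_0}\av{K-\tilde K}\le5\theta+o(1).
\end{equation}
We expand $\tilde K^2$ as a sum over $\alpha$ and $\beta$, and bound its contributions to $N^{-1}\sum_{j_0,B_0}\langle\tilde K^2\rangle$.

Consider first the pairs which are resonant at scale $L$. An arc of $\J_L$ contains at most $c\Lambda^4$ levels. By \eqref{fewres} there are at most $cN^{3\theta}\Lambda^4$ values of $\beta$ for each $\alpha$, and each has $w_\beta(j_0)w_\beta(B_0)\lesssim\ell_0^DN^{-2D}$. The remaining factor $w_\alpha(j_0)w_\alpha(B_0)/N$ sums to at most one. These pairs contribute $\lesssim N^{3\theta}\Lambda^4\ell_0^DN^{-2D}$.

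For every other pair, let $\ell\ge\ell_0$ be the smallest grid scale at which it is nonresonant. Group the $B_0$ into boxes $B$ of size $\Lambda^2\ell$. In the retained terms $w_\beta(B_0)\lesssim(\ell_0/\ell)^Dw_\beta(B)$. The sum of $w_\alpha(B_0)w_\beta(B_0)$ over these terms in $B$ is therefore $\lesssim(\ell_0/\ell)^Dw_\alpha(B)w_\beta(B)$, and \eqref{profiles} applies whenever there is such a term. At the initial site we use
\[
w_\alpha(j_0)w_\beta(j_0)\lesssim N^{-2D}F(\lambda_\alpha,\lambda_\beta).
\]
Here $F$ is the indicator that both energies lie in arcs of $G_{j_0}(L)$ and, if $\ell>\ell_0$, that they are resonant at scale $\ell/\Lambda$. It does not depend on the phases in $B$, because $B$ lies outside $B_{\Lambda^2L}(j_0)$. We may now drop all other restrictions on $\alpha$, $\beta$ and the phases, and apply \eqref{jac} to each of at most $N\Lambda^2\ell$ pairs $j,k$. By \eqref{count} and \eqref{fewres},
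\[
\int F\lesssim L^{2D-2}\quad(\ell=\ell_0),\qquad
\int F\lesssim N^{3\theta}L^{2D-2}(\Lambda/\ell)^D\quad(\ell>\ell_0).
\]
Since $L>N/\Lambda^4$, the contributions are $\lesssim\Lambda^{10}\ell_0/N$ and $\lesssim N^{3\theta}\Lambda^{11}\ell_0^D\ell^{1-2D}/N$ respectively. The second is monotonic in $\ell$, so it is bounded by its value at $\ell=\ell_0$ or at $\ell=N$. With $\Lambda\le N^\theta$ we arrive at
\begin{equation}\label{second}
\frac1N\sum_{j_0,B_0}\av{\tilde K^2}\lesssim N^{14\theta}\left(\frac{\ell_0}N+\frac{\ell_0^D}{N^{2D}}\right).
\end{equation}

For small $\theta$, a box of size $N^{b+o(1)}$ lies in a grid box at most $\Lambda$ times larger, and $K$ increases with the box. For this $\ell_0$ the right side of \eqref{second} is $\lesssim N^{-\sigma(b)+15\theta}$. By \eqref{mass}, the event $K>2\tilde K$ has probability at most $10\theta+o(1)$. On its complement, \eqref{second} and Markov's inequality give $K\le N^{-\sigma(b)+16\theta}$, up to probability $o(1)$. Letting $\theta\to0$ after $N\to\infty$ proves that
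\begin{equation}\label{Kres}
K(j_0,B)=N^{-\sigma(b)+o(1)}
\end{equation}
in probability.

It remains to pass to an individual WP. Averaging over the $\varphi_\alpha$ gives $\av{p}_\varphi=K$ and $\av{p^2}_\varphi\le2K^2$. When $B$ is drawn with probability $p(B)$, the law of $K$ is thus unchanged, and $p/K\notin[\eta,1/\eta]$ has probability at most $3\eta$. Moreover, $-\ln p>\ln N+x$ has probability at most $e^{-x}$, so the convergence also holds in mean. This proves \eqref{main}, and in particular
\begin{equation}\label{entropy}
S(\ell)=\min\left\{\ln\frac N\ell,\ D\ln\frac{N^2}\ell\right\}+o(\ln N).
\end{equation}

The result extends to finite times. Let $p_t(B)$ be the box weight of $U^t\ket{j_0}$, and $\bar p$ its average over $0\le t<T$. For levels at least $2\pi\gamma/N$ apart, the large sieve inequality \cite{MV} reads
\begin{equation}\label{sieve}
\frac1T\sum_{t=0}^{T-1}\Big|\sum_\alpha z_\alpha e^{i\lambda_\alpha t}\Big|^2\le\Big(1+\frac N{\gamma T}\Big)\sum_\alpha|z_\alpha|^2 .
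\end{equation}
If $N\le AT$ with $A$ fixed, it gives $\bar p\le(1+A/\gamma)K$. Under the weights $\bar p$, Eq.~\eqref{Kres} then still holds, and $\bar p\le\eta K$ has probability at most $\eta$. Hence $\bar p$ has the exponent $\sigma(b)$. If $N>AT$, apply \eqref{local} with $n=AT$, once to the map of size $N$ and once to the map of size $n$. For $t<T$, the WP of $U$ and that of the direct sum of maps of size $n$ differ by at most $cA^{-2\kappa}$ in mean square. Their box weights therefore agree within a factor two, up to probability $cA^{-\kappa}$. Letting $A\to\infty$ last, we find that $\bar p$ obeys \eqref{main} in probability with $N$ replaced by $\min(T,N)$.

When $\sigma(b)=D(2-b)$, the same holds for the individual WP at a uniformly random time $t<T$. It is again enough to treat $N\le AT$. Call a term of \eqref{defK} large if it is at least $N^{-\theta}K$. By \eqref{boxes} and \eqref{Kres}, the other terms have total mean weight $o(1)$. By \eqref{sieve} they contribute $o(1)$ to the mean squared norm of the WP. A box has at most $N^\theta$ large terms, so their sum has squared norm at most $N^\theta K$. Hence $\eta K\le p_t\le4N^\theta K$ with probability at least $1-\eta-o(1)$, for all $\eta,\theta>0$.

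\section{Information dimension for WP and eigenvectors}

We now compare the two methods of measurement discussed in \cite{source}. The moment method follows the entropy of single sites as $N$ grows. Setting $\ell=1$ in \eqref{entropy} gives
\begin{equation}
D_1^{\rm WP}=\lim_{N\to\infty}\frac{S(1)}{\ln N}=
\begin{cases}
2\gamma(2-\gamma), & 0<\gamma\le\gamma_c,\\
1, & \gamma_c\le\gamma<1,
\end{cases}
\qquad \gamma_c=1-\frac1{\sqrt2}\approx0.293 .
\end{equation}
The formula has a simple reading. The initial state is spread over $N^D$ eigenvectors, each of which occupies $N^D$ sites. To the accuracy of exponents these supports overlap as little as possible, so the WP occupies $N^{2D}$ sites until it fills the system.

The box-counting method measures the slope $-d\sigma/db$ at fixed $N$. For $\gamma<\gamma_c$, the two branches of \eqref{main} meet at the box size
\begin{equation}
\ell_*=N^{b_*},\qquad b_*=\frac{1-2D}{1-D}.
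\end{equation}
The slope is $D$ below $\ell_*$ and $1$ above it. Small boxes thus reproduce the eigenvector dimension exactly throughout this phase, although the WP has twice the entropy of an eigenvector. The two methods disagree even as $N\to\infty$. At $\gamma=0.05$ one has $b_*\approx0.89$. The $t=\infty$ fits of \cite{source} used $1/4\le b\le3/4$ and indeed found nearly the eigenvector exponents. That agreement was attributed to the small number of contributing eigenvectors. Equation \eqref{main} shows that it survives for $D_1$ when this number diverges.

For $\gamma\ge\gamma_c$ the slope is $1$ for all $b$, while eigenvectors keep $D<1$. This is consistent with the weaker multifractality of WP observed in \cite{source} at $\gamma=0.5$, where $D=3/4$. These comparisons are qualitative, since we have not estimated the finite-size corrections to \eqref{entropy}.

\section{Conclusion}

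We have obtained the exact relation between the information dimensions of WP and eigenvectors in the Ruijsenaars-Schneider map with $0<\gamma<1$. At long times the dimension of a WP is twice that of eigenvectors up to $\gamma_c$, and equals one beyond. The eigenvector dimension can be read from the leading term of the WP entropy below $\gamma_c$, but not above it. Our proof does not cover the exponents $D_q$ with $q\neq1$, couplings $\gamma>1$, or individual WP at finite times on the branch $\sigma=1-b$. The arguments of Secs.~V and VI use the model mainly through the independent phases, locality, the level spacing and the uniform scaling \eqref{uniform}. We therefore expect a similar law in other critical systems, but have not proved it.

\end{document}
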